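\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Generic finite-time blowup for the axisymmetric, swirl-free inviscid vortex stretching equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The inviscid vortex stretching equation is obtained from the 3D Euler equation by deleting the advection of vorticity. Miller proved that its axisymmetric, swirl-free solutions blow up under an oddness condition, a sign condition, and a support condition. We will show that generically none of these is needed: for $s>\frac72$, an open and dense set of axisymmetric, swirl-free data in $H^s$ leads to blowup. The proof rests on a stable singularity for which $\|\omega\|_{L^\infty}\sim\frac{15\pi}{32}\frac{|\log(T-t)|}{T-t}$. We will also remove the support condition from Miller's theorem for all $s>\frac32$, and give nonzero global solutions, so that ``generic'' cannot be replaced by ``every''.
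\end{abstract}

\section{Introduction}

The vorticity of an ideal incompressible fluid in three dimensions obeys
\begin{equation}
\partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u,
\qquad u=\nabla\times(-\Delta)^{-1}\omega .
\end{equation}
It is both carried and stretched by the flow. To study the second effect in isolation, Miller \cite{Miller} introduced the inviscid vortex stretching equation
\begin{equation}\label{IVS}
\partial_t\omega=P_{df}\big((\omega\cdot\nabla)u\big),
\qquad u=\nabla\times(-\Delta)^{-1}\omega ,
\end{equation}
where $P_{df}$ is the Helmholtz projection.

Let $H^s_*$ be the space of fields $\omega=\omega_\theta(r,z)e_\theta$ in $H^s(\R^3)$. These are the vorticities of axisymmetric, swirl-free flows. By \cite[Theorems 1.1 and 4.4]{Miller}, each $\omega^0\in H^s_*$, $s>\frac32$, generates a unique maximal solution $\omega\in C^1([0,T_{max});H^s_*)$ of \eqref{IVS}, and this solution satisfies
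\begin{equation}\label{Scalar}
\partial_t\omega_\theta=\frac{u_r}{r}\omega_\theta .
\end{equation}
The main theorem of \cite{Miller} states that $T_{max}<+\infty$ if $\omega^0_\theta$ is nonzero, odd in $z$, nonpositive for $z\geq0$, and compactly supported away from both $r=0$ and $z=0$.

Those data form a nowhere dense set. Our main result is that blowup is nevertheless the typical behavior.

\begin{theorem}\label{GenericThm}
For all $s>\frac72$, there is an open and dense set of data $\omega^0\in H^s_*$ whose solutions of \eqref{IVS} blow up in finite time, both forward and backward in time. For all $s>\frac32$, the data with this property are dense in $H^s_*$.
\end{theorem}

The source of this result is a singularity that survives all small perturbations in $H^s_*$.

\begin{theorem}\label{StableThm}
Let $s>\frac72$, let $\epsilon_0>0$ be sufficiently small, and set
\begin{equation}
\omega_*=-\frac{4rz}{(1+\epsilon_0^2r^2+z^2)^2}\,e_\theta .
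\end{equation}
For all $\omega^0$ in a neighborhood of $\omega_*$ in $H^s_*$, we have $T_{max}<2$ and
\begin{equation}\label{Rate}
\lim_{t\to T_{max}}\frac{T_{max}-t}{|\log(T_{max}-t)|}\,\|\omega(\cdot,t)\|_{L^\infty}=\frac{15\pi}{32}.
\end{equation}
\end{theorem}

In the colliding vortex ring geometry of \cite{Miller}, every nonzero solution blows up. No condition on the support or the decay is required.

\begin{theorem}\label{CollidingThm}
Let $s>\frac32$. Suppose that $\omega^0\in H^s_*$ is nonzero, and that $\omega^0_\theta$ is odd in $z$ and nonpositive for $z\geq0$. Then $T_{max}<+\infty$. More precisely, there is an absolute constant $C$ such that
\begin{equation}\label{Lifespan}
T_{max}\leq C\inf_{r_0\geq0,\;h>0}\frac{h(r_0+h)^3}{Q^0(r_0,h)},
\qquad
Q^0(r_0,h)=\int_0^h\int_{\substack{r>0\\|r-r_0|<h}}r^2|\omega^0_\theta|\diff r\diff z .
\end{equation}
\end{theorem}

Finally, there are exceptions to blowup.

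\begin{theorem}\label{GlobalThm}
Let $\omega^0=\omega^0_\theta e_\theta$ be a Schwartz field supported in $\{r_1\leq r\leq r_2\}$, where $0<r_1<r_2<\infty$, with $\partial_z\omega^0_\theta\geq-\lambda|\omega^0_\theta|$ for some $\lambda>0$. Suppose either that $\omega_\theta^0\geq0$, or that $\omega_\theta^0$ is odd in $z$ and nonnegative for $z\geq0$. Then $T_{max}=+\infty$ in $H^s_*$ for all $s>\frac32$.
\end{theorem}

For example, let $f\in C_c^\infty((0,\infty))$ be nonnegative and nonzero. The datum $\omega^0_\theta=f(r)/\cosh z$ shows that Theorem \ref{GenericThm} does not extend to all nonzero data. The datum $\omega_\theta^0=f(r)\tanh z/\cosh z$ shows that the sign condition in Theorem \ref{CollidingThm} cannot be dropped.

\subsection{Discussion of results}

Smooth, localized, axisymmetric, swirl-free solutions of the Euler equation are global, by the theorem of Ukhovskii and Yudovich \cite{UY}. Miller showed that deleting advection destroys this property for some data, and Theorem \ref{GenericThm} shows that it does so for generic data. For the regularizing role of advection in one dimensional models, see Elgindi and Jeong \cite{EJ}.

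The one dimensional ancestor of \eqref{IVS} is the Constantin--Lax--Majda equation $\partial_t\omega=\omega H[\omega]$ \cite{CLM}. Its solutions blow up exactly when $\omega^0$ has a zero at which $H[\omega^0]>0$, as can be read off from an explicit solution formula. We have no such formula for \eqref{Scalar}, but the picture is similar: the stable singularity forms at a zero of $\omega_\theta/r$, and suitable data of one sign are global.

Besides \cite{Miller}, the closest earlier work is that of Bianchini and Elgindi \cite{BE}. For a general equation $\partial_t\omega=\omega R(\omega)$, they prove blowup when $\omega^0R^*(W)\geq0$ everywhere for some weight $W\geq0$ and a logarithmic integrability condition holds. They apply this criterion to obtain a singular solution of \eqref{Scalar}. Both \cite{Miller} and \cite{BE} prescribe the sign of the vorticity throughout space, and neither treats stability. A small perturbation can have either sign, and it may be amplified without bound as the singularity forms. To obtain an open set of data, we therefore follow the solution all the way to the blowup time.

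The mechanism is as follows. When the vorticity varies much more slowly in $r$ than in $z$, the stretching rate $U=u_r/r$ approximately solves $\partial_tU=\frac12U^2$. This Riccati equation has the solutions $2/(T-t+\epsilon^2r^2+z^2)$, in which the aspect ratio $\epsilon$ is a neutral parameter. The first nonlocal correction makes $\epsilon$ decrease like $1/|\log(T-t)|$. The approximation thus improves as $t\to T$, and this drift produces the logarithm in \eqref{Rate}. For Theorem \ref{GenericThm}, we show that the singularity still forms when an arbitrary global solution is placed far away along the axis.

Several of our tools come from earlier work. Perturbation from an exactly solvable model is central to Elgindi's $C^{1,\alpha}$ Euler singularity \cite{Elgindi}. Dynamic rescaling with singular weights is used in \cite{CHH,EGM}, and with weighted $L^\infty$ norms in \cite{CH}. Hou, Nguyen, and Wang \cite{HNW} derived the logarithmic correction for the semilinear heat equation from normalization conditions at the origin, and we proceed in the same way. The functional in the proof of Theorem \ref{CollidingThm} is a localized version of the one used by Choi and Jeong \cite{CJ} and by Miller, and we use their symmetrization. Theorem \ref{GlobalThm} adapts an observation made for a different equation in \cite[Section 3.4]{BE}, where an $H^1$ bound on $\log\omega$ is combined with the Moser--Trudinger inequality.

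\begin{remark}
The condition $s>\frac72$ ensures that $\omega_\theta/r\in C^{1,\alpha}$. For $\frac32<s\leq\frac72$, we prove density but leave open whether the blowup set has interior. We do not claim that \eqref{Rate} is the generic rate, or that the singularity is stable under perturbations outside $H^s_*$.
\end{remark}

\subsection{Organization}

Section \ref{SecDef} rewrites the equation on $\R^5$ and collects the basic estimates. Section \ref{SecProfile} proves the stability of the blowup profile, and section \ref{SecGeneric} deduces Theorems \ref{GenericThm} and \ref{StableThm}. Theorems \ref{CollidingThm} and \ref{GlobalThm} are proved in sections \ref{SecColliding} and \ref{SecGlobal}.

\section{Definitions, notation, and key lemmas}\label{SecDef}

From now on $x=(x',z)\in\R^4\times\R$, $r=|x'|$, and $\jb{x}=(1+|x|^2)^{1/2}$. A function on $\R^5$ is called \emph{symmetric} if it depends only on $(r,z)$. The ball of radius $R$ about the origin is $B_R$. The norms of $C^j$ and $C^{1/2}$ include the supremum of the function, and $\X=L^2(\R^5)\cap L^\infty(\R^5)$.

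\begin{definition}
Let $\Lambda=(-\Delta)^{1/2}$ on $\R^4$, and let $P_a=e^{-a\Lambda}$ be the Poisson semigroup, whose kernel is $\frac{3}{4\pi^2}a(a^2+|x'|^2)^{-5/2}$. For $\epsilon\geq0$, set
\begin{equation}
\K_\epsilon f(\cdot,z)=\frac12\int_\R\sgn(z-\bar z)\,P_{\epsilon|z-\bar z|}f(\cdot,\bar z)\diff\bar z .
\end{equation}
We write $\K=\K_1$, so that
\begin{equation}
\K f=K*f=-\partial_z(-\Delta)^{-1}f,\qquad K(x)=\frac{3}{8\pi^2}\frac{z}{|x|^5}.
\end{equation}
\end{definition}

These operators are convolutions, so they commute with derivatives. Note that $\partial_z\K_0f=f$. We will use the standard five dimensional form of the Biot--Savart law.

\begin{lemma}
For $s\geq0$, the map $\omega\mapsto\xi=\omega_\theta/r$ is a bijection from $H^s_*$ onto the symmetric functions in $H^s(\R^5)$, and $\|\xi\|_{H^s}=\sqrt\pi\|\omega\|_{H^s}$. Moreover, $u_r/r=\K\xi$.
\end{lemma}

\begin{proof}
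The first claim for $s=0$ follows from polar coordinates. For symmetric Schwartz functions $f$, we have $\Delta_{\R^3}(rfe_\theta)=r(\Delta_{\R^5}f)e_\theta$. These functions form a core, so the map intertwines the two self-adjoint Laplacians, which gives the first claim for all $s$. For Schwartz $\xi$ and $\psi=(-\Delta_{\R^5})^{-1}\xi$, we have $u=\nabla\times(r\psi e_\theta)$, and hence $u_r=-r\partial_z\psi$. The general case follows by density.
\end{proof}

Equation \eqref{Scalar} therefore becomes
\begin{equation}\label{Lifted}
\partial_t\xi=\xi\,\K\xi,
\qquad\text{so that}\qquad
\xi=\xi^0e^w,\quad w=\int_0^t\K\xi\diff t'.
\end{equation}
Since $|\K\xi|\leq\|\nabla u\|_{L^\infty}\leq C\|\omega\|_{H^s}$, the function $w$ is bounded on compact subintervals of $[0,T_{max})$. In particular the sign of $\xi$ at each point is preserved. The equation is invariant under translations in $z$, under $\xi\mapsto\lambda\xi(x,\lambda t)$ for $\lambda\neq0$, and under $\xi\mapsto-\xi(x',-z,t)$. By the last symmetry and uniqueness, oddness in $z$ is preserved.

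\begin{lemma}\label{OperatorLemma}
For functions $f$ on $\R^5$ and $g$ on $\R^4$, and for all $\epsilon,a\geq0$,
\begin{gather}
\|\K_\epsilon f\|_{L^\infty}\leq\frac\pi2\|\jb{z}^2f\|_{L^\infty},\label{Ksup}\\
\|\Lambda g\|_{L^\infty}\leq C\|g\|_{C^2},\qquad
\|P_ag-g\|_{L^\infty}\leq C\min(a,1)\|g\|_{C^2},\label{Poisson}\\
\|\K f\|_{C^{1/2}}\leq C\min\left(\|f\|_\X,\|\jb{z}^2f\|_{L^\infty}\right).\label{KHolder}
\end{gather}
\end{lemma}

\begin{proof}
The first bound holds because $P_a$ is a contraction on $L^\infty$. The second differences of $g$ with step $x'$ are at most $C\min(|x'|^2,1)\|g\|_{C^2}$. Integrating them against $|x'|^{-5}$ and against the Poisson kernel gives \eqref{Poisson}.

For \eqref{KHolder}, split $K=K_1+K_2$ with a smooth cutoff, where $K_1$ is supported in $B_2$ and $K_2$ vanishes on $B_1$. Then $K_1\in L^1$ and $\|K_1(\cdot+x)-K_1\|_{L^1}\leq C|x|^{1/2}$. Also $K_2\in L^2$, and $|\nabla K_2|\leq C\jb{x}^{-5}$ belongs to both $L^2$ and $L^\infty_zL^1_{x'}$. Together with \eqref{Ksup}, these facts give \eqref{KHolder}.
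\end{proof}

\begin{lemma}\label{Continuation}
Suppose $\omega^0\in H^s_*$, $s>\frac32$, and $\xi^0\in L^\infty$. If $T_{max}<+\infty$, then $\int_0^{T_{max}}\|\K\xi\|_{L^\infty}\diff t=+\infty$.
\end{lemma}

\begin{proof}
If the integral is finite, then $\xi$ is bounded by \eqref{Lifted}. We use the Kato--Ponce inequality $\|fg\|_{\dot H^s}\leq C(\|f\|_{L^\infty}\|g\|_{\dot H^s}+\|g\|_{L^\infty}\|f\|_{\dot H^s})$, see \cite{GO}, together with $\|\K\xi\|_{\dot H^s}\leq\|\xi\|_{\dot H^{s-1}}$. This gives
\begin{equation*}
\|\partial_t\xi\|_{H^s}\leq C\left(\|\K\xi\|_{L^\infty}+\|\xi\|_{L^\infty}\right)\|\xi\|_{H^s}.
\end{equation*}
By Gr\"onwall's inequality the $H^s$ norm stays bounded. But it must diverge at a finite $T_{max}$, by \cite[Theorem 1.1]{Miller}.
\end{proof}

\section{Stability of the blowup profile}\label{SecProfile}

Write $y=(X,Z)\in\R^4\times\R$ for the rescaled variable, and define
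\begin{equation}
\bar U(y)=\frac{2}{1+|y|^2},\qquad
\bar\Xi(y)=\partial_Z\bar U=-\frac{4Z}{(1+|y|^2)^2},\qquad
\xi_*(x)=\bar\Xi(\epsilon_0x',z).
\end{equation}
Then $\xi_*$ corresponds to $\omega_*$, and
\begin{equation}\label{ProfileIDs}
\K_0\bar\Xi=\bar U,\qquad
\tfrac12y\cdot\nabla\bar U=-\bar U+\tfrac12\bar U^2,\qquad
\tfrac12y\cdot\nabla\bar\Xi=\left(\bar U-\tfrac32\right)\bar\Xi .
\end{equation}
Our weights will be
\begin{equation}
\varphi_{p,p'}(y)=\left(|y|^p+|y|^{p'}\right)\jb{y}^{-4},\qquad0\leq p\leq p'\leq4 .
\end{equation}
Fix $0<\alpha\leq\frac14$. In this section the constants, including those in $O(\cdot)$, depend at most on $\alpha$. We allow an external stretching rate $v$, which will later account for the distant part of the vorticity.

\begin{proposition}\label{ProfileProp}
For all sufficiently small $\epsilon_0>0$, there is $\eta>0$ with the following property. Let $\xi\in C^1([0,T];L^\infty)$ and $v\in C([0,T];C^{1/2})$ be symmetric, with $\xi$ supported in a fixed ball. Suppose that
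\begin{equation}\label{PropHyp}
\partial_t\xi=(\K\xi+v)\xi,\qquad
\|v(t)\|_{C^{1/2}}\leq\eta,\qquad
|\xi(x,0)-\xi_*(x)|\leq\eta\,\varphi_{1+\alpha,2}(x).
\end{equation}
Then $T\leq\frac32$. Furthermore, there are positive $C^1$ functions $\tau,\ell,\epsilon$ on $[0,T]$, with initial values $1,1,\epsilon_0$, which in the time $\sigma=\int_0^t\tau^{-1}\diff t'$ satisfy
\begin{equation}\label{Parameters}
\frac{\tau_\sigma}{\tau}=-1+O(\epsilon),\qquad
\frac{\ell_\sigma}{\ell}=-\frac12+O(\epsilon),\qquad
\frac{\epsilon_\sigma}{\epsilon}=-\frac{15\pi}{16}\epsilon+O\big(\epsilon^{13/10}\big),
\end{equation}
and
\begin{equation}\label{Closeness}
\left|\tau\ell\,\xi(x,t)-\bar\Xi(y)\right|\leq C\epsilon\jb{y}^{-2},
\qquad y=\left(\frac{\epsilon x'}{\ell},\frac{z}{\ell}\right).
\end{equation}
The values of $\tau,\ell,\epsilon$ at time $t$ depend only on the restrictions of $\xi$ and $v$ to $[0,t]$.
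\end{proposition}

\begin{proof}
\emph{Step 1. Decomposition.} We split $\xi=\xi^\flat+\xi^\sharp$ into a smooth part and a small rough part. Let $\mathcal C$ be the Banach space of symmetric $f\in C^8(\R^5)$ such that $f(0)=0$ and $\jb{x}^3\partial^\beta f$ is bounded for $|\beta|\leq8$. The relations
\begin{equation}\label{Normalization}
\K_0f(0)=\frac2\tau,\qquad
\partial_zf(0)=-\frac{4}{\tau\ell^2},\qquad
\partial_1^2\K_0f(0)=-\frac{4\epsilon^2}{\tau\ell^2}
\end{equation}
define smooth positive functions $\tau,\ell,\epsilon$ of $f$ on the open subset of $\mathcal C$ where the left sides have the indicated signs. At $f=\xi_*$ they equal $1,1,\epsilon_0$. Let $S$ be convolution with a standard radial mollifier at scale $\epsilon^2\ell$, with the parameters evaluated at $\xi^\flat(t)$. We define $\xi^\flat$ by $\xi^\flat(0)=\xi_*$ and
\begin{equation}\label{Flat}
\partial_t\xi^\flat=(\K\xi^\flat+g)\xi^\flat,
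\qquad q=\K(\xi-\xi^\flat)+v,
\qquad g=Sq+(q-Sq)(0).
\end{equation}
By Lemma \ref{OperatorLemma}, this is an ordinary differential equation in $\mathcal C$ whose right side is continuous in $t$ and locally Lipschitz in $\xi^\flat$. It therefore has a unique local solution. The remainder $\xi^\sharp=\xi-\xi^\flat$ satisfies
\begin{equation}\label{Sharp}
\partial_t\xi^\sharp=(\K\xi^\flat+q)\xi^\sharp+(q-g)\xi^\flat .
\end{equation}

As functions of $(y,\sigma)$, set
\begin{gather*}
\Xi=\tau\ell\,\xi^\flat,\qquad\Xi^\sharp=\tau\ell\,\xi^\sharp,\qquad\Theta=\Xi-\bar\Xi,\\
G=\tau g,\qquad U=\K_0\Xi=\tau\K_0\xi^\flat,\qquad V=\K_\epsilon\Xi+G=\tau(\K\xi^\flat+g).
\end{gather*}
Define $a,b,c$ by $\tau_\sigma/\tau=-1+a$, $\ell_\sigma/\ell=-\frac12+b$, and $\epsilon_\sigma/\epsilon=b-c$. The derivative $\tau\partial_t$ at fixed $x$ becomes
\begin{equation*}
D=\partial_\sigma+\tfrac12y\cdot\nabla-\mathcal L,\qquad\mathcal L=cX\cdot\nabla_X+bZ\partial_Z,
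\end{equation*}
and \eqref{Flat} gives
\begin{equation}\label{Rescaled}
D\Xi=\left(V-\tfrac32+a+b\right)\Xi,\qquad DU=(-1+a)U+\K_0(V\Xi).
\end{equation}
By \eqref{Normalization}, the symmetry, and $\Xi(0)=0$, we have at all times
\begin{equation}\label{Jet}
U(0)=2,\qquad\nabla U(0)=0,\qquad\nabla^2U(0)=-4I_5 .
\end{equation}
Thus $\tilde U=U-\bar U=\K_0\Theta$ is $O(|y|^3)$ at the origin, and $\Theta=\partial_Z\tilde U$ is $O(|y|^2)$.

We will work on a time interval on which the following bounds hold:
\begin{gather}
|\Theta|\leq\epsilon^{4/5}\jb{y}^{-5/2},\tag{H1}\\
|\partial^\beta\Theta|\leq\jb{y}^{-2}\quad\text{for all }|\beta|=8,\tag{H2}\\
M:=\|\Xi^\sharp/\varphi_{1+\alpha,2}\|_{L^\infty}+\eta\tau\leq\epsilon^{26},\tag{H3}\\
\epsilon\leq2\epsilon_0,\qquad\ell\leq2.\tag{H4}
\end{gather}
They hold strictly at $t=0$ if $\eta$ is small in terms of $\epsilon_0$. The weighted norms involved are continuous in time. For (H1) and (H2) this follows from the continuity of $\xi^\flat$ in $\mathcal C$. For (H3) it follows from \eqref{Sharp}, whose last term is $O(\min(|x|^{3/2},|x|^{-3}))$ locally uniformly in time. We will improve each of the four bounds.

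\medskip
\emph{Step 2. The contribution of the rough part.} Since $|\Xi^\sharp|\leq2M\jb{Z}^{-2}$, the bound \eqref{KHolder} and (H4) show that $\hat q=\tau q(\ell\,\cdot)$ satisfies $\|\hat q\|_{C^{1/2}}\leq CM$. In the variable $x/\ell=(X/\epsilon,Z)$, the mollifier has scale $\epsilon^2$. Each $y$ derivative of $G$ therefore costs at most $C\epsilon^{-3}$, and
\begin{equation}\label{Gbound}
\|G\|_{C^8}\leq C\epsilon^{-24}M\leq C\epsilon^2 .
\end{equation}
The difference between $\hat q$ and its mollification is bounded by $CM\epsilon$ and has $C^{1/2}$ norm at most $CM$. Subtracting its value at the origin, we find that
\begin{equation}\label{qg}
\tau|q-g|\leq CM\min\left(\epsilon,(|y|/\epsilon)^{1/2}\right)\leq CM\epsilon^{1/4}\min(1,|y|^{\alpha}).
\end{equation}

\medskip
\emph{Step 3. Expansion of the stretching rate.} Interpolating between (H1) and (H2) on balls of radius one gives
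\begin{equation}\label{Interp}
|\partial^\beta\Theta|\leq C\epsilon^{\frac{8-j}{10}}\jb{y}^{-\frac52+\frac{j}{16}},\qquad|\beta|=j\leq8 .
\end{equation}
Let $m(X)=\int\Xi\diff Z=\int\Theta\diff Z$. By \eqref{Ksup},
\begin{equation}\label{KTheta}
\|\K_\epsilon\Theta\|_{C^j}+\|\tilde U\|_{C^j}+\|m\|_{C^j}\leq C\epsilon^{\frac{8-j}{10}},\qquad j\leq8 .
\end{equation}
Write $V=U+J$, where
\begin{equation*}
J=J_1+J_2+G,\qquad J_1=(\K_\epsilon-\K_0)\bar\Xi,\qquad J_2=(\K_\epsilon-\K_0)\Theta .
\end{equation*}
An integration by parts in $\bar Z$ shows that
\begin{equation*}
J_1(\cdot,Z)=-\frac\epsilon2\int_\R P_{\epsilon|Z-\bar Z|}\Lambda\bar U(\cdot,\bar Z)\diff\bar Z .
\end{equation*}
Its leading part is $\epsilon E$, where
\begin{equation}
E(X)=-\frac12\int_\R\Lambda\bar U(X,\bar Z)\diff\bar Z=-\pi\Lambda\jb{X}^{-1}.
\end{equation}
Every derivative of $\Lambda\bar U$ is $O(\jb{Z}^{-2})$ by \eqref{Poisson}. Using \eqref{Poisson} again, and bounding $\min(\epsilon|Z-\bar Z|,1)$ by $(\epsilon|Z-\bar Z|)^{1/2}$, we obtain
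\begin{equation}\label{J1}
\|J_1\|_{C^8}\leq C\epsilon,\qquad|\partial^\beta(J_1-\epsilon E)|\leq C\epsilon^{3/2}\jb{Z}^{1/2}\quad(|\beta|\leq3).
\end{equation}
For $|\beta|\leq3$, the bounds \eqref{Poisson} and \eqref{Interp} with $j\leq5$ give
\begin{equation*}
|\partial^\beta J_2|\leq C\int_\R\epsilon|Z-\bar Z|\,\epsilon^{3/10}\jb{\bar Z}^{-35/16}\diff\bar Z\leq C\epsilon^{13/10}\jb{Z}.
\end{equation*}
We also have $|J_2|\leq C\epsilon^{4/5}$ by \eqref{KTheta}, and the geometric mean of these two bounds is at most $C\epsilon\jb{Z}^{1/2}$. Altogether,
\begin{gather}
|\partial^\beta(J-\epsilon E)|\leq C\epsilon^{13/10}\jb{Z}\quad(|\beta|\leq3),\qquad|J|\leq C\epsilon\jb{Z}^{1/2},\label{Jbound}\\
\|V-\bar U\|_{L^\infty}\leq C\epsilon^{4/5},\qquad\|V\|_{C^8}\leq C.\label{Vbound}
\end{gather}

\medskip
\emph{Step 4. The parameters.} Since $\Xi=\partial_ZU$ and $U\to\pm m/2$ as $Z\to\pm\infty$, we have $\K_0(U\Xi)=\frac12U^2-\frac18m^2$. Hence
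\begin{equation}\label{Riccati}
DU=(-1+a)U+\tfrac12U^2+\mathcal R,\qquad\mathcal R=\K_0(J\Xi)-\tfrac18m^2 .
\end{equation}
Because $E$ does not depend on $Z$,
\begin{equation*}
\mathcal R-\epsilon E\bar U=\epsilon E\tilde U+\K_0\big((J-\epsilon E)\Xi\big)-\tfrac18m^2 .
\end{equation*}
We estimate the first and third terms by \eqref{KTheta}. For the second we use \eqref{Jbound}, noting that $\jb{Z}|\partial^\beta\Xi|\leq C\jb{Z}^{-21/16}$ is integrable in $Z$ for $|\beta|\leq3$. The result is
\begin{equation}\label{Rbound}
\|\mathcal R-\epsilon E\bar U\|_{C^3}\leq C\epsilon^{13/10}.
\end{equation}
Evaluate \eqref{Riccati} and its second derivatives at $y=0$, using \eqref{Jet}. This gives
\begin{equation*}
2a=-\mathcal R(0),\qquad8b=-4a+\partial_Z^2\mathcal R(0),\qquad8c=-4a+\partial_{X_1}^2\mathcal R(0).
\end{equation*}
It follows that $|a|+|b|+|c|\leq C\epsilon$ and
\begin{equation*}
b-c=-\frac\epsilon4\,\partial_{X_1}^2E(0)+O\big(\epsilon^{13/10}\big).
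\end{equation*}
Since $E$ is radial on $\R^4$, we have $\partial_{X_1}^2E(0)=\frac14\Delta E(0)=\frac\pi4(\Lambda^3\jb{X}^{-1})(0)$. The Fourier transform gives $(\Lambda^3e^{-\mu|X|^2})(0)=(4\mu)^{3/2}\Gamma(\frac72)$, and $\jb{X}^{-1}=\pi^{-1/2}\int_0^\infty\mu^{-1/2}e^{-\mu}e^{-\mu|X|^2}\diff\mu$. Therefore
\begin{equation*}
(\Lambda^3\jb{X}^{-1})(0)=8\pi^{-1/2}\,\Gamma(\tfrac72)=15 .
\end{equation*}
This proves \eqref{Parameters}. In particular $\epsilon$ and $\ell$ decrease, which improves (H4). Moreover,
\begin{equation}\label{Slow}
\epsilon(\sigma')\leq\epsilon(\sigma)e^{C\epsilon_0(\sigma-\sigma')},\qquad0\leq\sigma'\leq\sigma .
\end{equation}

\medskip
\emph{Step 5. Weighted estimates.} For $\varphi=\varphi_{p,p'}$, we have $D\log\varphi\geq\frac p2-2+\bar U-C\epsilon$. Suppose that
\begin{equation*}
Df=Wf+F,\qquad W\leq\bar U-\lambda+C\epsilon^{4/5}.
\end{equation*}
Integrating the equation for $f/\varphi$ at fixed $x$, we get
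\begin{equation}\label{Duhamel}
\left\|\frac{f(\sigma)}{\varphi}\right\|_{L^\infty}\leq e^{-\gamma\sigma}\left\|\frac{f(0)}{\varphi}\right\|_{L^\infty}+\int_0^\sigma e^{-\gamma(\sigma-\sigma')}\left\|\frac{F(\sigma')}{\varphi}\right\|_{L^\infty}\diff\sigma',
\end{equation}
where $\gamma=\lambda+\frac p2-2-C\epsilon_0^{4/5}$. We apply this four times. Recall that $\Theta$ and $\tilde U$ vanish at $\sigma=0$.

(i) By \eqref{ProfileIDs} and \eqref{Riccati},
\begin{equation*}
D\tilde U=\left(\bar U-1+a+\tfrac12\tilde U\right)\tilde U+F_1,\qquad F_1=\mathcal R+(a+\mathcal L)\bar U .
\end{equation*}
We have $\|F_1\|_{C^3}\leq C\epsilon$. The derivatives of $\tilde U$ of order at most two vanish at the origin at all times, so the equation shows that those of $F_1$ do too. Hence $|F_1|\leq C\epsilon\varphi_{3,4}$. We use \eqref{Duhamel} with $\gamma=\frac12-C\epsilon_0^{4/5}$, and then \eqref{Slow}, to obtain
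\begin{equation}\label{Ubound}
|\tilde U|\leq C\epsilon\min(|y|^3,1).
\end{equation}

(ii) By \eqref{ProfileIDs} and \eqref{Rescaled},
\begin{equation}\label{ThetaEq}
D\Theta=\left(V-\tfrac32+a+b\right)\Theta+\bar\Xi(V-\bar U)+(a+b+\mathcal L)\bar\Xi .
\end{equation}
The forcing is $\bar\Xi\tilde U+F_2$, where $F_2=\bar\Xi J+(a+b+\mathcal L)\bar\Xi$. As in (i), $F_2$ and its gradient vanish at the origin. By \eqref{Jbound}, $\|F_2\|_{C^2(B_1)}\leq C\epsilon$ and $|F_2|\leq C\epsilon\jb{y}^{-5/2}$. Together with \eqref{Ubound}, this bounds the forcing by $C\epsilon\varphi_{3/2,3/2}$. Now \eqref{Duhamel} with $\gamma=\frac14-C\epsilon_0^{4/5}$ and \eqref{Slow} give
\begin{equation}\label{ThetaBound}
|\Theta|\leq C\epsilon\jb{y}^{-5/2}.
\end{equation}
This improves (H1).

(iii) Let $|\beta|=8$, so that $\partial^\beta D=D\partial^\beta+(4+O(\epsilon))\partial^\beta$. No ninth derivative is needed here, since $D$ is a time derivative in the original variables. We differentiate \eqref{ThetaEq} and write $V-\bar U=\K_\epsilon\Theta+J_1+G$ to find
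\begin{equation*}
D\partial^\beta\Theta=\left(V-\tfrac{11}2+O(\epsilon)\right)\partial^\beta\Theta+\bar\Xi\,\K_\epsilon\partial^\beta\Theta+F_3 .
\end{equation*}
The remainder $F_3$ consists of $\partial^\beta\big(\bar\Xi(J_1+G)+(a+b+\mathcal L)\bar\Xi\big)$ and multiples of
\begin{equation*}
\partial^{\beta-\beta'}V\,\partial^{\beta'}\Theta\qquad\text{and}\qquad\partial^{\beta-\beta'}\bar\Xi\;\partial^{\beta'}\K_\epsilon\Theta,\qquad|\beta'|\leq7 .
\end{equation*}
By Steps 2 and 3, $|F_3|\leq C\epsilon^{1/10}\jb{y}^{-2}$. Since $|\bar\Xi|\leq2\jb{y}^{-2}$, the bounds \eqref{Ksup} and (H2) give $|\bar\Xi\,\K_\epsilon\partial^\beta\Theta|\leq\pi\jb{y}^{-2}$. We apply \eqref{Duhamel} with $\varphi_{0,2}=\jb{y}^{-2}$ and conclude that
\begin{equation*}
\|\jb{y}^2\partial^\beta\Theta\|_{L^\infty}\leq\frac{\pi+C\epsilon_0^{1/10}}{\frac72-C\epsilon_0^{4/5}}\leq\frac{19}{20}.
\end{equation*}
This improves (H2).

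(iv) By \eqref{Sharp},
\begin{equation*}
D\Xi^\sharp=\left(V+\tau(q-g)-\tfrac32+a+b\right)\Xi^\sharp+\tau(q-g)\Xi .
\end{equation*}
From $\Xi(0)=0$ and \eqref{Interp} we have $|\Xi|\leq C|y|\jb{y}^{-3}$. By \eqref{qg}, the forcing is therefore at most $C\epsilon^{1/4}M\varphi_{1+\alpha,2}$. Here $\gamma=\frac\alpha2-C\epsilon_0^{4/5}$, and $\tau\leq e^{-\gamma\sigma}$, so
\begin{equation*}
M(\sigma)\leq e^{-\gamma\sigma}M(0)+C\epsilon_0^{1/4}\int_0^\sigma e^{-\gamma(\sigma-\sigma')}M(\sigma')\diff\sigma' .
\end{equation*}
Gr\"onwall's inequality gives $M(\sigma)\leq M(0)e^{-\alpha\sigma/4}$. By \eqref{Slow}, $M/\epsilon^{26}\leq M(0)/\epsilon_0^{26}<1$, which improves (H3).

\medskip
\emph{Step 6. Conclusion.} Consider the largest interval starting at $0$ on which $\xi^\flat$ exists and (H1)--(H4) hold. There \eqref{Closeness} follows from \eqref{ThetaBound} and (H3). It implies that $C\|\xi(t)\|_{L^\infty}\geq(\tau\ell)^{-1}\geq e^\sigma$. Since $\xi$ is bounded on $[0,T]$, so is $\sigma$. Hence $(\tau,\ell,\epsilon)$ stays in a compact subset of $(0,\infty)^3$, and $\K\xi^\flat+g$ stays bounded in $C^8$ by \eqref{Vbound}. Thus $\xi^\flat$ extends to the endpoint of the interval, where (H1)--(H4) hold strictly. The interval must therefore be all of $[0,T]$. Finally, $\frac{\diff\tau}{\diff t}=-1+a\leq-\frac23$ and $\tau(T)>0$, so $T\leq\frac32$.
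\end{proof}

\section{Stable and generic blowup}\label{SecGeneric}

Fix $s>\frac72$, and choose $0<\alpha\leq\frac14$ with $\alpha<s-\frac72$, so that $H^s(\R^5)\subset C^{1,\alpha}$. Take $\epsilon_0$ and $\eta$ as in Proposition \ref{ProfileProp}. We will now show that the singularity persists in the presence of a distant solution of any size.

\begin{proposition}\label{FarProp}
Let $\zeta\in C^1([0,2];H^s(\R^5))$ be a symmetric solution of \eqref{Lifted}. Let $L_n\to\infty$, and set $\zeta_n(x,t)=\zeta(x',z-L_n,t)$. Suppose that $\xi_n^0$ is symmetric and
\begin{equation}\label{Sequence}
\|\xi^0_n-\xi_*-\zeta_n(0)\|_{H^s}\to0 .
\end{equation}
Then for all large $n$, the solution $\xi_n$ with initial data $\xi_n^0$ has $T_{max}<2$ and satisfies \eqref{Rate}.
\end{proposition}

\begin{proof}
We first normalize the data. We have $\xi_n^0\to\xi_*$ in $C^{1,\alpha}_{loc}$, and $\xi_*(0,z)$ has a simple zero at $z=0$. So there are $z_n\to0$ such that $\xi_n^0(0,z_n)=0$ and $\lambda_n=-\frac14\partial_z\xi_n^0(0,z_n)\to1$. Replace $\xi_n^0$ by $\lambda_n^{-1}\xi_n^0(x',z+z_n)$ and $L_n$ by $L_n-z_n$. This preserves \eqref{Sequence}, multiplies the lifespan by $\lambda_n$, and does not affect \eqref{Rate}. By symmetry, $\xi_n^0-\xi_*$ and its full gradient now vanish at the origin. It suffices to prove $T_{max}\leq\frac32$ and \eqref{Rate} for these data.

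For each fixed $R$, the quantities
\begin{equation}\label{Three}
\sup_{B_R}\frac{|\xi_n^0-\xi_*|}{\varphi_{1+\alpha,2}},\qquad
\|\zeta_n(0)\ind_{B_R}\|_\X,\qquad
\sup_{0\leq t\leq2}\|\K\zeta_n(t)\|_{C^{1/2}(B_{R+1})}
\end{equation}
tend to zero. For the last one, note that $\zeta([0,2])$ is compact in $H^s$, so the tails of $\zeta(t)$ are uniformly small in $\X$. We apply \eqref{KHolder} to the tails, and use the decay of $K$ and $\nabla K$ for the rest. Choose $R_n\to\infty$ so slowly that the quantities \eqref{Three} still tend to zero with $R=R_n$. Set
\begin{equation*}
\xi^{in}=\xi_n\ind_{B_{R_n}},\qquad\xi^{out}=\xi_n-\xi^{in},\qquad d_n(t)=\|\xi^{out}(t)-\zeta_n(t)\|_\X .
\end{equation*}
Since $\xi_*=O(|x|^{-3})$, we have $d_n(0)\to0$, and $\xi^{in}(0)$ satisfies the last condition in \eqref{PropHyp} for large $n$.

Let $\chi_n$ be a radial $1$-Lipschitz cutoff which equals $1$ on $B_{R_n}$ and vanishes outside $B_{R_n+1}$. Then $\partial_t\xi^{in}=(\K\xi^{in}+v)\xi^{in}$ with $v=\chi_n\K\xi^{out}$. By \eqref{KHolder} and \eqref{Three}, $\|v(t)\|_{C^{1/2}}\leq Cd_n(t)+o(1)$. Fix $0<\delta<1$ such that $d_n(t)\leq\delta$ implies $\|v(t)\|_{C^{1/2}}\leq\eta$ for large $n$.

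Suppose that $T<\min(T_{max},2)$ and $d_n\leq\delta$ on $[0,T]$. Then Proposition \ref{ProfileProp} applies to $\xi^{in}$. As $|y|\geq\epsilon|x|/\ell$, the bound \eqref{Closeness} gives $|\xi^{in}|\leq C\ell\tau^{-1}\epsilon^{-2}|x|^{-2}$. On $\R^5$ we have $|x|^{-4}*|x|^{-2}=C|x|^{-1}$. Hence, by \eqref{Parameters},
\begin{equation}\label{FarField}
\int_0^T\|\K\xi^{in}\|_{L^\infty(|x|\geq R_n)}\diff t\leq\frac{C}{R_n}\int_0^{\sigma(T)}\frac{\ell}{\epsilon^2}\diff\sigma\leq\frac{C}{\epsilon_0^2R_n}.
\end{equation}
The outer part satisfies
\begin{equation*}
\partial_t(\xi^{out}-\zeta_n)=(\xi^{out}-\zeta_n)\K\zeta_n+\xi^{out}\K(\xi^{out}-\zeta_n)+\xi^{out}\K\xi^{in},
\end{equation*}
and $\|\xi^{out}\|_\X\leq1+\|\zeta\|_\X$. By \eqref{KHolder}, \eqref{FarField}, and Gr\"onwall's inequality,
\begin{equation*}
\sup_{[0,T]}d_n\leq C_\zeta\left(d_n(0)+\epsilon_0^{-2}R_n^{-1}\right),
\end{equation*}
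where $C_\zeta$ is independent of $n$ and $T$. The right side is less than $\delta/2$ for large $n$. By continuity, $d_n\leq\delta$ on all of $[0,\min(T_{max},2))$. Proposition \ref{ProfileProp} then applies for every $T$ in this interval, and so $T_{max}\leq\frac32$.

It remains to compute the rate. The functions $\tau,\ell,\epsilon$ are defined on $[0,T_{max})$. If $\sigma$ stayed bounded, then $\xi_n$ would stay bounded in $\X$, which is impossible by \eqref{KHolder} and Lemma \ref{Continuation}. Thus $\sigma\to\infty$, and \eqref{Parameters} yields
\begin{equation*}
\frac1\epsilon\sim\frac{15\pi}{16}\sigma,\qquad\sigma\sim|\log\tau|,\qquad\tau\sim T_{max}-t .
\end{equation*}
By \eqref{FarField} and the bound on $\xi^{out}$ in $\X$, the exponent $w$ in \eqref{Lifted} is bounded on $\{|x|\geq R_n\}$. So $\omega_\theta=\omega_\theta^0e^w$ is bounded there. Since $\sup|X||\bar\Xi|=\frac12$, the estimate \eqref{Closeness} gives
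\begin{equation*}
\|r\xi^{in}\|_{L^\infty}=\frac{1}{\epsilon\tau}\left(\frac12+O(\epsilon)\right),
\end{equation*}
and \eqref{Rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StableThm}]
If there were no such neighborhood, the conclusion would fail along a sequence of data converging to $\omega_*$. This contradicts Proposition \ref{FarProp} with $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GenericThm}]
Let $s>\frac72$, and let $\mathcal G$ be the set of symmetric data in $H^s(\R^5)$ with $T_{max}=+\infty$. This set is invariant under translations in $z$ and under multiplication by positive constants. We claim that it is nowhere dense.

Suppose that its closure $\overline{\mathcal G}$ contains an open ball. We may take the center to be some $\zeta^0\in\mathcal G$. After multiplying by a large constant, we may assume that the radius exceeds $\|\xi_*\|_{H^s}$. By translation invariance,
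\begin{equation*}
\xi_*+\zeta^0(x',z-n)\in\overline{\mathcal G}\qquad\text{for all }n .
\end{equation*}
Choose $\xi_n^0\in\mathcal G$ within distance $1/n$ of this function. By Proposition \ref{FarProp}, these data have finite lifespan for large $n$, which is a contradiction.

The data that are global backward in time form the set $-\mathcal G$. The complement of $\overline{\mathcal G}\cup(-\overline{\mathcal G})$ is therefore the required open and dense set.

If $\frac32<s\leq\frac72$, then the set just constructed in $H^4_*$ is dense in $H^s_*$. By Lemma \ref{Continuation}, $\|u_r/r\|_{L^\infty}$ becomes unbounded in finite time for these solutions, in both directions of time. So they also blow up in $H^s_*$.
\end{proof}

\section{Colliding vortex rings with arbitrary support}\label{SecColliding}

The functional $\int_{z>0}|\xi|\diff x$ used in \cite{CJ,Miller} can be infinite for data in $H^s_*$. Inserting a weight creates a singular term which has no sign. We will choose the weight so that this term is dominated by the interaction between the two half spaces.

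For $a>0$ and $|x'|=r$, let $k(r,\bar r,a)$ be the average of $K(x'-\bar x',a)$ over the sphere $|\bar x'|=\bar r$. It is symmetric in $r$ and $\bar r$.

\begin{lemma}\label{KernelLemma}
The function $k$ is increasing in $a$ for $a\leq\frac12|r-\bar r|$. With $d_\pm^2=(r\pm\bar r)^2+a^2$, we have
\begin{equation}
\frac1C\frac{a}{d_-^2d_+^3}\leq k(r,\bar r,a)\leq C\frac{a}{d_-^2d_+^3}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\partial_zK$ has the sign of $|x'|^2-4z^2$. For the second, the substitution $\tan\frac\theta2=pd_-/d_+$ gives
\begin{align*}
k&=\frac{3a}{4\pi^3}\int_0^\pi\frac{\sin^2\theta\diff\theta}{\left(d_-^2\cos^2\frac\theta2+d_+^2\sin^2\frac\theta2\right)^{5/2}}\\
&=\frac{6a}{\pi^3d_-^2d_+^3}\int_0^\infty\frac{p^2\diff p}{(1+p^2)^{5/2}(1+p^2d_-^2/d_+^2)^{1/2}} .
\end{align*}
The last integral lies between $\frac\pi{16}$ and $\frac13$.
\end{proof}

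Fix $r_0\geq0$ and $h>0$. For $0<\delta\leq\frac12$ and $z>0$, define
\begin{gather*}
\nu(r)=\left|\max(r,r_0/2)-r_0\right|,\qquad N(x)=\max(z,\delta\nu(r)),\\
\Phi(R)=(1+R/h)^{-5},\qquad\phi(x)=\Phi(N(x)).
\end{gather*}
The function $\nu$ is $1$-Lipschitz, and $\nu(r)\leq|r-r_0|\leq2\nu(r)$.

\begin{lemma}\label{WeightLemma}
If $\delta$ is a sufficiently small absolute constant, then for all $x,\bar x$ with $0<z<\bar z$,
\begin{equation}
\big(\phi(\bar x)-\phi(x)\big)k_-\leq\max\big(\phi(x),\phi(\bar x)\big)k_+,\qquad k_\pm=k(r,\bar r,\bar z\pm z).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\phi(\bar x)>\phi(x)$. Then $N(x)>N(\bar x)\geq\bar z>z$, so $N(x)=\delta\nu(r)$ and $\nu(r)>\nu(\bar r)$. This forces $\max(r,\bar r)>r_0/2$, and hence $\nu(r)\leq\max(r,r_0/2)\leq r+\bar r$. Write $a_\pm=\bar z\pm z$ and $b=|r-\bar r|>0$. We have shown that
\begin{equation*}
a_+\leq2\delta\nu(r)\leq r+\bar r .
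\end{equation*}
If $a_+\leq b/2$, then $k_-\leq k_+$ and the claim follows. Otherwise, Lemma \ref{KernelLemma} gives
\begin{equation*}
\frac{k_-}{k_+}\leq C\frac{a_-}{b^2+a_-^2}\cdot\frac{b^2+a_+^2}{a_+}\leq C\frac{a_+}{b}\leq C\frac{\delta\nu(r)}{b}.
\end{equation*}
On the other hand,
\begin{equation*}
1-\frac{\phi(x)}{\phi(\bar x)}\leq5\frac{N(x)-N(\bar x)}{h+N(x)}\leq\frac{5b}{\nu(r)}.
\end{equation*}
The product of these two bounds is at most $C\delta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CollidingThm}]
Let $\rho=-\xi\ind_{z>0}\geq0$ and $Q(t)=\int\phi\rho\diff x$. Since $\phi\in L^2$, $Q$ is finite and $C^1$ on $[0,T_{max})$. By oddness,
\begin{equation*}
\K\xi(x)=\int\big(K(x'-\bar x',\bar z-z)+K(x'-\bar x',\bar z+z)\big)\rho(\bar x)\diff\bar x .
\end{equation*}
We insert this into \eqref{Lifted}, average over spheres, and exchange $x$ and $\bar x$ in the region $\bar z<z$. This gives
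\begin{equation}\label{Qprime}
Q'=\iint_{0<z<\bar z}\Big(\big(\phi(x)-\phi(\bar x)\big)k_-+\big(\phi(x)+\phi(\bar x)\big)k_+\Big)\rho(x)\rho(\bar x)\diff x\diff\bar x .
\end{equation}
The integrals converge absolutely, because $\phi\in L^5$, $\rho\in L^2$, and $|K|*|\xi|\in L^{10/3}$ by the Hardy--Littlewood--Sobolev inequality.

For $R>0$, set
\begin{equation*}
\rho_R=\rho\ind_{N<R},\qquad m_R=\int\rho_R\diff x,\qquad f_R=\int_0^\infty P_z\rho_R(\cdot,z)\diff z .
\end{equation*}
Lemma \ref{WeightLemma}, the layer cake formula, and the identity $P_{z+\bar z}=P_zP_{\bar z}$ give
\begin{equation*}
Q'\geq\frac12\iint\min\big(\phi(x),\phi(\bar x)\big)k_+\rho(x)\rho(\bar x)\diff x\diff\bar x
=\frac14\int_0^\infty|\Phi'(R)|\,\|f_R\|_{L^2(\R^4)}^2\diff R .
\end{equation*}
The function $\rho_R$ vanishes unless $z<R$ and $|r-r_0|<2R/\delta$. For $z<R$, a fixed fraction of the mass of the kernel of $P_z$ lies in $\{|x'|<R\}$. So the integral of $f_R$ over $\{|r-r_0|<3R/\delta\}$ is at least $m_R/C$. This set has measure at most $CR(r_0+R)^3$, and hence
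\begin{equation*}
m_R^2\leq CR(r_0+R)^3\|f_R\|^2_{L^2}.
\end{equation*}
Since $Q=\int_0^\infty|\Phi'(R)|m_R\diff R$, the Cauchy--Schwarz inequality gives
\begin{equation*}
Q^2\leq CQ'\int_0^\infty|\Phi'(R)|R(r_0+R)^3\diff R\leq Ch(r_0+h)^3Q'.
\end{equation*}
It follows that $T_{max}\leq Ch(r_0+h)^3/Q(0)$. Finally, $\phi\geq2^{-5}$ when $z<h$ and $|r-r_0|<h$, so $Q(0)\geq Q^0(r_0,h)/C$. This proves \eqref{Lifespan}.
\end{proof}

\section{Global solutions}\label{SecGlobal}

Away from the axis, the problem is effectively two dimensional. We will use the following consequence of Trudinger's inequality \cite{Trudinger}: on a fixed planar rectangle, $\int e^{6w}$ is bounded as $w$ ranges over any bounded subset of $H^1$.

\begin{proof}[Proof of Theorem \ref{GlobalThm}]
By \eqref{Lifted}, $\xi(t)\in L^1\cap L^\infty$ for $t<T_{max}$. If $\xi^0\geq0$, then $\int\xi\diff x$ is constant, because $K$ is odd. In the odd case, the computation \eqref{Qprime} with $\phi=1$ gives
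\begin{equation*}
\frac{\diff}{\diff t}\int_{z>0}\xi\diff x=-\iint_{z,\bar z>0}k_+\,\xi(x)\xi(\bar x)\diff x\diff\bar x\leq0 .
\end{equation*}
In both cases $\|\xi(t)\|_{L^1}\leq\|\xi^0\|_{L^1}$. Since $\Delta\partial_tw=\partial_z\xi$ and $\xi=\xi^0e^w$, we have
\begin{equation*}
\frac12\frac{\diff}{\diff t}\|\nabla w\|_{L^2}^2=\int\xi^0e^w\partial_zw\diff x=-\int e^w\partial_z\xi^0\diff x\leq\lambda\|\xi(t)\|_{L^1}\leq\lambda\|\xi^0\|_{L^1}.
\end{equation*}

Suppose that $T_{max}<+\infty$. Then $\|\nabla w\|_{L^2}$ is bounded on $[0,T_{max})$, and so is $\|w\|_{L^{10/3}}$ by the Sobolev inequality. As a function of $(r,z)$, $w$ is therefore bounded in $H^1([r_1,r_2]\times[j,j+1])$, uniformly in $j\in\mathbb Z$ and in $t$. By Trudinger's inequality, the $L^6$ norms of $\xi$ on unit balls of $\R^5$ are uniformly bounded. The kernel $K$ belongs to $L^{6/5}(B_1)$ and is bounded outside $B_1$. With the $L^1$ bound, this shows that $\|\K\xi\|_{L^\infty}$ is bounded on $[0,T_{max})$, contradicting Lemma \ref{Continuation}.
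\end{proof}

\end{document}
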